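\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{ques}[prop]{Question}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}

\def\theenumi{\roman{enumi}}
\def\labelenumi{(\theenumi)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\F}{\mathrm{F}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\link}{\mathrm{link}}
\newcommand{\sd}{\mathrm{sd}\,}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\tl}[1]{\widetilde{#1}}

\begin{document}

\title{Higher Coherence of Right-Angled Artin Groups and Recognition of Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
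A group is $n$-coherent if each of its subgroups of type $\F_n$ is of type $\F_{n+1}$. By a theorem of Droms, the
right-angled Artin group $A_L$ of a flag complex $L$ is $1$-coherent exactly when the graph of $L$ is chordal. Li and
S\'anchez Salda\~na left open the corresponding problem for $n\geq 2$. We solve it, for every $n$, when $L$ is a closed
connected combinatorial manifold. If $\dim L=d$, then $A_L$ is $n$-coherent if and only if $n>d$, or $n=d$ and $L$ is not
homeomorphic to a sphere. The same holds for the properties $\FP_n$, with homology spheres in place of spheres. In
particular, homotopical and homological $n$-coherence differ for every $n\geq3$, and the $L^2$-criterion for coherence of
two-dimensional RFRS groups does not extend to higher dimensions.
\end{abstract}

\section{Introduction}

A group is \emph{coherent} when its finitely generated subgroups are finitely presented. More generally, it is
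\emph{$n$-coherent} when its subgroups of type $\F_n$ are of type $\F_{n+1}$, and \emph{homologically $n$-coherent} when its
subgroups of type $\FP_n(\Z)$ are of type $\FP_{n+1}(\Z)$. Right-angled Artin groups are a natural place to study these
notions. Each of them is described by a finite flag complex $L$, and their subgroups show very varied finiteness
properties. Droms \cite{Dr} proved that $A_L$ is coherent if and only if the graph of $L$ is chordal. The work of Bestvina
and Brady \cite{BB} gives an obstruction for all $n$: the group $A_L$ is not $n$-coherent if $L$ has a full subcomplex which
is an $n$-sphere.

Much less is known in the positive direction. Li and S\'anchez Salda\~na \cite{LS} proved a combination theorem for graphs of
groups and deduced the $n$-coherence of certain right-angled Artin groups. They left open the characterization of those
which are $n$-coherent. For $n=1$ the answer is homological, since chordality means that no full subcomplex has first
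homology. In the same vein, Fisher, Linton and S\'anchez-Peralta \cite{FLS} showed that a finitely generated virtually RFRS
group of rational cohomological dimension at most two is coherent if and only if its second $L^2$-Betti number vanishes. As
the $L^2$-Betti numbers of $A_L$ are the shifted reduced Betti numbers of $L$ \cite{DL}, one might expect that an
$n$-dimensional complex with nonzero top homology never gives an $n$-coherent group. We show that among closed manifolds this
expectation is correct only for the sphere.

After fixing the notation, in Section 3 we study unions of chambers in the building of $A_L$. We eliminate chambers one at a
time and show that, under a condition on links, an $n$-cycle is determined by one class in $H_n(L)$ for each missing chamber.
For a subgroup of type $\F_n$ the relevant classes are spherical. This gives a criterion for $n$-coherence in terms of the
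Hurewicz map of $L$ (Theorem \ref{hurewicz}). We also show that there are right-angled Artin groups with nonzero $L^2$-Betti
numbers in arbitrarily high degrees whose finitely presented subgroups are all of type $\F_\infty$ (Theorem \ref{large}).
In Section 4 we prove the main result: for an $n$-dimensional normal pseudomanifold $L$ with $n\geq2$, the group $A_L$ is
$n$-coherent if and only if $L$ is not homotopy equivalent to $S^n$, and it is homologically $n$-coherent if and only if $L$
does not have the homology of $S^n$ (Theorem \ref{main}). This solves the characterization problem in all degrees for closed
combinatorial manifolds (Corollary \ref{manifold}). We do not obtain a characterization for arbitrary flag complexes.

\section{Preliminaries, notations and an obstruction}

\paragraph{Finiteness properties.}
Throughout, $R$ is $\Z$ or a field and $n\geq 1$. A group $H$ is of \emph{type $\F_n$} if it acts freely on a contractible
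CW complex with finitely many orbits of cells of dimension at most $n$. It is of \emph{type $\FP_n(R)$} if the trivial module
$R$ has a free $RH$-resolution $P$ with $P_0,\ldots,P_n$ finitely generated. For any such resolution, $H$ is of type
$\FP_{n+1}(R)$ if and only if $\ker(P_n\to P_{n-1})$ is finitely generated. Type $\F_n$ implies $\FP_n(\Z)$, which implies
$\FP_n(R)$. For $n\geq 2$, a group of type $\F_n$ and $\FP_{n+1}(\Z)$ is of type $\F_{n+1}$. Hence for $n\geq2$ a
homologically $n$-coherent group is $n$-coherent. See \cite[Chapter VIII]{Br1} for these facts.

\paragraph{Simplicial complexes.}
From now on $L$ is a finite \emph{flag} complex, that is, every set of pairwise adjacent vertices is a face. The empty set
counts as a face. We write $\sd L$ for the barycentric subdivision and $\link\,\sigma$ for the link of a face $\sigma$. Since
$L$ is flag, every link is a full subcomplex. A class in $H_n(L;R)$ is \emph{spherical} if it is the image of the fundamental
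class under a continuous map $S^n\to L$.

An $n$-dimensional complex is a \emph{normal pseudomanifold} if it is pure and connected, each $(n-1)$-face lies in exactly
two $n$-faces, and the link of each face of dimension at most $n-2$ is connected. In such a complex any two $n$-faces are
joined by a sequence of $n$-faces in which consecutive ones share an $(n-1)$-face. So the coefficients of the $n$-faces in an
$n$-cycle agree up to sign. In particular, if $L$ is a normal pseudomanifold, then $H_n(L;R)$ is either zero or generated by
one cycle in which every $n$-face occurs. Triangulations of closed connected manifolds are normal pseudomanifolds.

\paragraph{Right-angled Artin groups.}
The group $A=A_L$ is generated by the vertices of $L$, subject to the relations that adjacent vertices commute. Its
cohomological dimension is $\dim L+1$. The vertices of a full subcomplex $L'$ generate a copy of $A_{L'}$. In particular, a
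face $\sigma$ generates a free abelian group $A_\sigma$, and $A_\sigma\cap A_\tau=A_{\sigma\cap\tau}$.

Bestvina and Brady \cite{BB} proved that the kernel of the map $A_L\to\Z$ sending every vertex to $1$ is of type $\F_n$ if and
only if $L$ is $(n-1)$-connected, and is of type $\FP_n(\Z)$ if and only if $\tl H_j(L;\Z)=0$ for all $j<n$. We record the
resulting obstruction.

\begin{thm}[Bestvina--Brady]\label{obstruction}
Let $L'$ be a full subcomplex of $L$ with $\tl H_j(L';\Z)=0$ for $j<n$ and $H_n(L';\Z)\neq0$. Then $A_L$ is not homologically
$n$-coherent. If $L'$ is also $(n-1)$-connected, then $A_L$ is not $n$-coherent.
\end{thm}

\paragraph{The building.}
Let $X$ be the order complex of the set of cosets $gA_\sigma$, with $g\in A$ and $\sigma\in L$, ordered by inclusion. It has
dimension $\dim L+1$, and $A$ acts on it from the left. The stabilizer of a simplex is the stabilizer of its smallest coset,
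so it is finitely generated free abelian and fixes the simplex pointwise.

For $u\in A$, the \emph{chamber} $K_u$ is the full subcomplex on the cosets $uA_\sigma$, $\sigma\in L$. It is a cone with apex
$\{u\}=uA_\emptyset$ over a copy $L_u$ of $\sd L$. For $\Psi\se A$ put
$$X_\Psi=\bigcup_{u\in\Psi}K_u .$$
This is the full subcomplex on the cosets which meet $\Psi$. A simplex lies in $X_\Psi$ if and only if its smallest coset
meets $\Psi$.

The complex $X$ is a subdivision of the modified Deligne complex of $A$. The latter is a CAT(0) cube complex \cite{CD}, in
which $K_u$ is the union of the cubes containing the vertex $\{u\}$, and the link of this vertex is $L$. Hence $X$ is
contractible. Moreover, geodesic projection towards $\{u\}$ maps $X_{A\sm\{u\}}$ continuously to the link of $\{u\}$ (see
\cite[Chapters I.7 and II.2]{BH}), and on $L_u$ it is the radial homeomorphism. We thus have a retraction
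$$r_u\colon X_{A\sm\{u\}}\longrightarrow L_u .$$
Retractions onto vertex links play a similar role in \cite{BB}. For $u\notin\Psi$ we write
$$\lambda_u\colon \tl H_j(X_\Psi;R)\longrightarrow \tl H_j(L;R)$$
for the map induced by $r_u$, and call $\lambda_u(z)$ the \emph{local class} of $z$ at $u$. It does not change when $\Psi$ is
enlarged within $A\sm\{u\}$. In particular, $\lambda_u(z)=0$ whenever $z$ vanishes in some $X_{\Psi'}$ with $\Psi\se\Psi'$ and
$u\notin\Psi'$.

\section{Complexes without spherical classes give $n$-coherent groups}

We begin with some lemmas. The first two show that local classes determine an $n$-cycle, provided that the links of $L$ have
no homology in degree $n$.

\begin{lem}\label{upset}
Suppose that $H_n(\link\,\sigma;R)=0$ for every nonempty face $\sigma$. Let $U$ be a family of nonempty faces which is closed
under passing to larger faces, and let $Y$ be the full subcomplex of $\sd L$ on $U$. Then $H_n(Y;R)\to H_n(\sd L;R)$ is
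injective.
\end{lem}
\begin{proof}
Add the nonempty faces outside $U$ one at a time, in order of decreasing size. When $\sigma$ is added, all faces strictly
containing $\sigma$ are present and no proper subface of $\sigma$ is present. So this step attaches a cone along a copy of
$\sd(\link\,\sigma)$. By the Mayer--Vietoris sequence, the kernel of the resulting map on $H_n$ is the image of
$H_n(\link\,\sigma;R)=0$.
\end{proof}

\begin{lem}\label{elimination}
Suppose that $H_n(\link\,\sigma;R)=0$ for every nonempty face $\sigma$. If $z\in H_n(X_\Psi;R)$ and $\lambda_u(z)=0$ for all
$u\notin\Psi$, then $z=0$.
\end{lem}
\begin{proof}
Since $X$ is contractible, $z$ vanishes in $X_{\Psi\cup\Phi}$ for some finite set $\Phi\se A\sm\Psi$. Choose $\Phi$ minimal and
assume that it contains an element $u$. Put $\Theta=\Psi\cup(\Phi\sm\{u\})$, and let $z'\neq0$ be the image of $z$ in
$H_n(X_\Theta;R)$.

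We have $X_{\Psi\cup\Phi}=X_\Theta\cup K_u$. The intersection $Y=X_\Theta\cap K_u$ is the full subcomplex of $L_u$ on the faces
$\sigma$ for which $uA_\sigma$ meets $\Theta$. These faces are nonempty and form a family as in Lemma \ref{upset}. By the
Mayer--Vietoris sequence, $z'$ is the image of some $y\in H_n(Y;R)$. As $r_u$ is the identity on $Y$, the image of $y$ in
$H_n(L_u;R)$ is $\lambda_u(z)=0$. Lemma \ref{upset} gives $y=0$, and so $z'=0$, a contradiction. Thus $\Phi$ is empty.
\end{proof}

\begin{ex}
The condition on links cannot be dropped. Let $L$ be the cone with apex $v$ over a $4$-cycle $L'$, and let
$\Psi=A\sm\langle v\rangle$. All local classes vanish, because $L$ is contractible. On the other hand, the order preserving
map $C\mapsto C\langle v\rangle$ on cosets gives a deformation retraction of $X_\Psi$ onto a copy of the subcomplex
$X_{A_{L'}\sm\{1\}}$ of the building of $A_{L'}$. This subcomplex retracts onto $L'$, so $H_1(X_\Psi;\Z)\neq0$.
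\end{ex}

Now let $H\leq A$ be a subgroup of type $\FP_n(R)$. Fix a free $RH$-resolution $P$ of $R$ with $P_0,\ldots,P_n$ finitely
generated, and put $M=\ker(P_n\to P_{n-1})$. Since $X$ is contractible, there is an augmentation preserving $RH$-chain map
$f\colon P\to C(X;R)$ to the simplicial chain complex of $X$. We call $\Psi\se A$ \emph{admissible} if it is a union of
finitely many cosets $Hg$ and $f(P_i)\se C_i(X_\Psi;R)$ for all $i\leq n$. Admissible sets exist, and they remain admissible
when finitely many cosets $Hg$ are added. For admissible $\Psi$, the map $f$ induces an $RH$-linear map
$$f_\Psi\colon M\longrightarrow H_n(X_\Psi;R).$$
The next lemma is a form of Brown's criterion \cite{Br2}. We prove the version that we need.

\begin{lem}\label{brown}
With this notation, let $\Psi$ be admissible.
\begin{enumerate}
\item If $f_\Psi=0$, then $H$ is of type $\FP_{n+1}(R)$.
\item There is an admissible $\Psi'\supseteq\Psi$ such that $\tl H_j(X_\Psi;R)\to\tl H_j(X_{\Psi'};R)$ is zero for all $j<n$.
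\end{enumerate}
\end{lem}
\begin{proof}
The group $H$ has finitely many orbits of simplices in $X_\Psi$. So each $C_i(X_\Psi;R)$ is a finite direct sum of modules
$R[H/S]$ with $S$ finitely generated free abelian, and has a resolution by finitely generated free $RH$-modules. By taking
mapping cones along the skeleta, we get a nonnegative complex $F$ of finitely generated free $RH$-modules and a
quasi-isomorphism $q\colon F\to C(X_\Psi;R)$. Give $F$ the augmentation induced by $q$, and choose an augmentation preserving
chain map $g\colon F\to P$.

(i) Let $P'$ be the subcomplex of $P$ in degrees at most $n$. As $P'$ is a bounded complex of free modules, there is a chain
map $\varphi\colon P'\to F$ such that $q\varphi$ is homotopic to $f|_{P'}$. Both $g\varphi$ and the inclusion
$\iota\colon P'\to P$ preserve augmentations. Since $P$ is a resolution, $\iota-g\varphi=\partial h+h\partial$ for some
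$RH$-linear homotopy $h$.

Let $z\in M$. The class of the cycle $q\varphi(z)$ is $f_\Psi(z)=0$. Hence $\varphi(z)=\partial c$ for some $c\in F_{n+1}$, and
$z=\partial(g(c)+h(z))$. Therefore $M=\partial\big(g(F_{n+1})+h(P_n)\big)$, which is finitely generated.

(ii) The maps $q$ and $fg$ from $F$ to $C(X;R)$ preserve augmentations, so $q-fg=\partial s+s\partial$ for some $RH$-linear
homotopy $s$. Choose an admissible $\Psi'\supseteq\Psi$ with $s(F_j)\se C_{j+1}(X_{\Psi'};R)$ for all $j<n$. A class in
$\tl H_j(X_\Psi;R)$ with $j<n$ is represented by $q(y)$ for a reduced cycle $y\in F_j$. Write $g(y)=\partial x$ with
$x\in P_{j+1}$. Then $q(y)=\partial(f(x)+s(y))$ is a boundary in $X_{\Psi'}$.
\end{proof}

In the top dimension, it is enough to work modulo a single prime.

\begin{lem}\label{modp}
Suppose that $\dim L\leq n$, and let $H\leq A$ be of type $\FP_n(\Z)$. If $H$ is of type $\FP_{n+1}(\Fp)$ for some prime $p$,
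then it is of type $\FP_{n+1}(\Z)$.
\end{lem}
\begin{proof}
Take $P$, $M$ and $f$ as above with $R=\Z$. The resolution $P\to\Z$ splits as a complex of abelian groups. So $P\otimes\Fp$ is a
resolution of $\Fp$ whose $n$-th kernel is $M/pM$, and this module is finitely generated by assumption. Thus $M=M_0+pM$ for a
finitely generated submodule $M_0$.

Since $X$ is contractible, we can choose an admissible $\Psi$ such that $f_\Psi$ vanishes on the generators of $M_0$, and hence
on $M_0$. For $u\notin\Psi$, the subgroup $B=\lambda_uf_\Psi(M)$ of $H_n(L;\Z)$ then satisfies $B=pB$. As $\dim L\leq n$, the
group $H_n(L;\Z)$ is free abelian, so $B=0$. The links of nonempty faces have dimension less than $n$. Hence $f_\Psi=0$ by
Lemma \ref{elimination}, and Lemma \ref{brown}(i) applies.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{hurewicz}
Let $n\geq2$. Then $A_L$ is $n$-coherent in each of the following cases.
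\begin{enumerate}
\item $H_n(\link\,\sigma;\Z)=0$ for every nonempty face $\sigma$, and $H_n(L;\Z)$ has no nonzero spherical class.
\item $\dim L\leq n$, and for some prime $p$ the group $H_n(L;\Fp)$ has no nonzero spherical class.
\end{enumerate}
\end{thm}
\begin{proof}
Put $R=\Z$ in case (i) and $R=\Fp$ in case (ii). In both cases the hypothesis of Lemma \ref{elimination} holds.

Let $H\leq A$ be of type $\F_n$, and let $E$ be a contractible free $H$-CW complex with finitely many orbits of cells in its
$n$-skeleton $E^{(n)}$. Since $X$ is contractible, there is a cellular $H$-map $E\to X$. Take for $P$ the cellular chain complex
of $E$ over $R$ and for $f$ the induced chain map. Choose an admissible $\Psi$ such that $X_\Psi$ contains the image of
$E^{(n)}$.

We have $M=H_n(E^{(n)};R)$. As $E^{(n)}$ is $(n-1)$-connected, every element of $M$ is spherical by the Hurewicz theorem. For
$u\notin\Psi$, the map $\lambda_uf_\Psi$ is induced by the continuous map
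$$E^{(n)}\longrightarrow X_\Psi\stackrel{r_u}{\longrightarrow}L_u .$$
So its values are spherical, and they vanish by assumption. Lemma \ref{elimination} gives $f_\Psi=0$, and by Lemma
\ref{brown}(i), $H$ is of type $\FP_{n+1}(R)$. In case (ii), Lemma \ref{modp} shows that $H$ is of type $\FP_{n+1}(\Z)$. Hence
in both cases $H$ is of type $\F_{n+1}$.
\end{proof}

\begin{ex}
If $L$ is an aspherical flag complex of dimension two, then $A_L$ is $2$-coherent by Theorem \ref{hurewicz}(i), whatever the
rank of $H_2(L;\Z)$.
\end{ex}

There are also examples of this kind in all dimensions. A flag complex is \emph{$6$-large} if it has no induced cycle of length
$4$ or $5$. We use three results of Januszkiewicz and \'Swi\k{a}tkowski \cite{JS}:
\begin{itemize}
\item a simply connected flag complex whose vertex links are $6$-large is $6$-large (the proof uses minimal disc diagrams and
needs no finiteness assumption);
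\item a finite connected $6$-large complex is aspherical;
\item for every $d$ there is a finite $6$-large orientable pseudomanifold of dimension $d$.
\end{itemize}
The next proof adapts the idea behind Wise's theorem on finitely presented subgroups of systolic groups (see \cite{Za}). The
complex $T$ in it is an analogue of the thickened Davis complex (see \cite{Os}), and the step concerning its links is
Haglund's observation that face complexes inherit largeness.

\begin{thm}\label{large}
If $L$ is $6$-large, then every finitely presented subgroup of $A_L$ is of type $\F_\infty$. In particular, for every $d\geq1$
there is a right-angled Artin group with this property whose $(d+1)$-st $L^2$-Betti number is nonzero.
\end{thm}
\begin{proof}
Let $T$ be the nerve of the cover of $X$ by its chambers, with vertex set $A$. Finitely many chambers $K_{u_i}$ meet if and only
if the $u_i$ lie in a common coset $gA_\sigma$. In that case there is a smallest such coset, so the intersection is a cone. By
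the nerve theorem \cite{Bj}, $X_\Psi$ is homotopy equivalent to the full subcomplex $T_\Psi$ of $T$ on $\Psi$. In particular,
$T$ is contractible.

A neighbour $g$ of $1$ in $T$ lies in $A_\sigma$ for a smallest face $\sigma=\supp g$. Two neighbours $g,h$ are adjacent if and
only if $\supp g\cup\supp h$ is a face. Indeed, if $v\in\supp g$ and $v'\in\supp h$ are distinct and nonadjacent, then both have
nonzero exponent sum in $g^{-1}h$; the converse is clear. Since $L$ is flag, it follows that $T$ is flag.

Suppose that the link of $1$ has an induced cycle of length $k\in\{4,5\}$, with supports $\sigma_1,\ldots,\sigma_k$. Then
$\sigma_i\cup\sigma_{i+1}$ is a face and $\sigma_i\cup\sigma_{i+2}$ is not, with indices modulo $k$. If $k=4$, a nonadjacent
pair from $\sigma_1,\sigma_3$ and one from $\sigma_2,\sigma_4$ form an induced $4$-cycle of $L$. Let $k=5$. Choose
$a,a'\in\sigma_1$, $b\in\sigma_3$ and $b'\in\sigma_4$ such that $\{a,b\}$ and $\{a',b'\}$ are not faces. If $\{a,b'\}$ and
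$\{a',b\}$ were both faces, then $a,a',b,b'$ would be an induced $4$-cycle. So we can replace $\sigma_1$ by $\{a\}$ or by
$\{a'\}$ and keep all the conditions on the $\sigma_i$. Doing the same for $\sigma_2,\ldots,\sigma_5$ gives an induced $5$-cycle
of $L$. These contradictions show that the vertex links of $T$ are $6$-large.

Thus $T$ is $6$-large, and so is every $T_\Psi$. Applying the second quoted result to the finite subsets of $\Psi$, we see that
the components of $X_\Psi$ are aspherical. Now let $H$ be of type $\F_n$ with $n\geq2$, and take $E$ and $\Psi$ as in the proof
of Theorem \ref{hurewicz}, with $R=\Z$. As $E^{(n)}$ is simply connected, the map $E^{(n)}\to X_\Psi$ is null-homotopic. So
$f_\Psi=0$, and $H$ is of type $\F_{n+1}$ by Lemma \ref{brown}(i). The first statement follows by induction on $n$.

The second follows from the third quoted result and the formula $b^{(2)}_{i+1}(A_L)=\dim\tl H_i(L;\Q)$ of Davis and Leary
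\cite{DL}.
\end{proof}

By \cite[Theorem B]{FLS}, a virtually RFRS group with a nonzero $L^2$-Betti number in some degree greater than one has a
finitely generated subgroup which is not of type $\FP_\infty(\Q)$. Right-angled Artin groups are virtually RFRS. So Theorem
\ref{large} shows that such a subgroup cannot in general be chosen finitely presented, however high the degree is.

\section{Coherence and triangulated manifolds}

Theorem \ref{hurewicz} uses the homotopical finiteness of a subgroup. Homological finiteness can be used in a different way.
When $L$ has a fundamental cycle, the local classes of an $n$-cycle of $X_\Psi$ are described by a function on the missing
chambers. The same function produces cycles of lower dimension.

\begin{prop}\label{transfer}
Let $R$ be a field and $\dim L=n$. Suppose that $H_n(L;R)$ is spanned by a cycle $\mu$ such that every vertex of $L$ lies in an
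$n$-face occurring in $\mu$. If $\tl H_j(L;R)\neq0$ for some $j<n$, then every subgroup of $A_L$ of type $\FP_n(R)$ is of type
$\FP_{n+1}(R)$.
\end{prop}
\begin{proof}
We orient the simplices of $X$ and of $\sd L$ by inclusion, and regard $\mu$ as a cycle of $\sd L$. For a simplex or chain $c$ of
$\sd L$, let $c_u$ be its copy in $L_u$. If $s$ is a simplex of $\sd L$ with smallest face $\sigma$, then
\begin{equation}\label{copies}
s_u=s'_{u'}\quad\text{if and only if}\quad s=s'\ \text{ and }\ uA_\sigma=u'A_\sigma .
\end{equation}

Let $H\leq A$ be of type $\FP_n(R)$, and take $\Psi\se\Psi'$ as in Lemma \ref{brown}(ii). Let $z$ be an $n$-cycle of $X_\Psi$,
and write $z=\partial b$ with $b\in C_{n+1}(X;R)$. Every $(n+1)$-simplex of $X$ contains exactly one apex $\{u\}$. So
$b=\sum_u u*b^u$, a finite sum of cones over $n$-chains $b^u$ of $L_u$, and
$$z=\sum_u\big(b^u-u*\partial b^u\big).$$
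For $u\notin\Psi$ no simplex containing $\{u\}$ occurs in $z$. Hence $b^u$ is a cycle, that is, $b^u=w(u)\mu_u$ for some
$w(u)\in R$. The function $w$ on $A\sm\Psi$ has finite support. Since $z-b^u$ is the boundary of $\sum_{u'\neq u}u'*b^{u'}$,
which is a chain of $X_{A\sm\{u\}}$, we have
\begin{equation}\label{local}
\lambda_u([z])=w(u)[\mu]\qquad(u\notin\Psi).
\end{equation}

We claim that
\begin{equation}\label{sum}
\sum_{u\in C}w(u)=0\quad\text{for every coset $C=gA_\sigma$ with $\sigma\neq\emptyset$ and $C\cap\Psi=\emptyset$.}
\end{equation}
For $v\in\sigma$, the coset $C$ is a disjoint union of cosets of $A_{\{v\}}$, so we may assume that $\sigma=\{v\}$. By
hypothesis, some $n$-simplex $s$ of $\sd L$ with smallest face $\{v\}$ has a nonzero coefficient $\alpha$ in $\mu$. By
\eqref{copies}, the coefficient of $s_g$ in $z$ is $\alpha\sum_{u\in C}w(u)$. But $s_g$ is not in $X_\Psi$, because its smallest
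coset is $C$. This proves \eqref{sum}.

Now let $c$ be a reduced $j$-cycle of $\sd L$ with $[c]\neq0$, and put
$$z'=\sum_{u\notin\Psi}w(u)\,c_u .$$
This is a reduced $j$-cycle of $X$. By \eqref{copies} and \eqref{sum}, a simplex whose smallest coset misses $\Psi$ has
coefficient zero in $z'$. Thus $z'$ is a cycle of $X_\Psi$, and by the choice of $\Psi'$ it bounds in $X_{\Psi'}$.

Let $u\notin\Psi'$. Then $\lambda_u([z'])=0$. On the other hand, for $u'\neq u$ the cycle $c_{u'}$ bounds in
$K_{u'}\se X_{A\sm\{u\}}$, and so $\lambda_u([z'])=w(u)[c]$. Therefore $w(u)=0$. By \eqref{local}, the image of $[z]$ in
$H_n(X_{\Psi'};R)$ has vanishing local classes, and it is zero by Lemma \ref{elimination}. As $z$ was arbitrary,
$f_{\Psi'}=0$, and the result follows from Lemma \ref{brown}(i).
\end{proof}

Combining this with the previous section, we get our main theorem.

\begin{thm}\label{main}
Let $L$ be a flag normal pseudomanifold of dimension $n\geq2$.
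\begin{enumerate}
\item $A_L$ is homologically $n$-coherent if and only if $L$ does not have the integral homology of $S^n$.
\item $A_L$ is $n$-coherent if and only if $L$ is not homotopy equivalent to $S^n$.
\end{enumerate}
\end{thm}
\begin{proof}
The ``only if'' parts follow from Theorem \ref{obstruction}. We prove the converses.

(i) Let $H\leq A$ be of type $\FP_n(\Z)$. If $H_n(L;\Z)=0$, then all local classes in degree $n$ vanish, and $H$ is of type
$\FP_{n+1}(\Z)$ by Lemmas \ref{elimination} and \ref{brown}(i). Otherwise $H_n(L;\Z)\cong\Z$, so by assumption
$\tl H_j(L;\Z)\neq0$ for some $j<n$. Then $\tl H_j(L;\Fp)\neq0$ for some prime $p$. The space $H_n(L;\Fp)$ is spanned by the
reduction of the fundamental cycle, in which every $n$-face occurs. By Proposition \ref{transfer}, $H$ is of type
$\FP_{n+1}(\Fp)$, and by Lemma \ref{modp} it is of type $\FP_{n+1}(\Z)$.

(ii) By (i), we may assume that $L$ has the integral homology of $S^n$. Let $\mu$ be its fundamental cycle. Since $L$ is not
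homotopy equivalent to $S^n$, the theorems of Hurewicz and Whitehead show that $\pi=\pi_1(L)$ is nontrivial.

The universal cover $\tl L$ is a possibly infinite normal pseudomanifold, and we orient its $n$-faces by lifting $\mu$. All
$n$-faces then have the same coefficient in any integral $n$-cycle of $\tl L$. If $\pi$ is infinite, this gives
$H_n(\tl L;\Z)=0$. If $\pi$ is finite, the image of $H_n(\tl L;\Z)$ in $H_n(L;\Z)$ is generated by $|\pi|\,[\mu]$. Let $p$ be any
prime in the first case, and a prime dividing $|\pi|$ in the second. Every map $S^n\to L$ lifts to $\tl L$, so all spherical
classes in $H_n(L;\Fp)$ vanish. Now Theorem \ref{hurewicz}(ii) applies.
\end{proof}

For manifolds this determines coherence in every degree. Recall that in a closed combinatorial manifold the link of every
nonempty face is a sphere.

\begin{cor}\label{manifold}
Let $L$ be a flag complex which is a closed connected combinatorial manifold of dimension $d\geq1$, and let $n\geq1$.
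\begin{enumerate}
\item $A_L$ is $n$-coherent if and only if $n>d$, or $n=d$ and $L$ is not homeomorphic to $S^d$.
\item $A_L$ is homologically $n$-coherent if and only if $n>d$, or $n=d$ and $L$ is not an integral homology sphere.
\end{enumerate}
Whenever $A_L$ is $n$-coherent, its subgroups of type $\F_n$ are of type $\F_\infty$.
\end{cor}
\begin{proof}
If $n<d$, the link of a face with $d-n$ vertices is a full subcomplex and an $n$-sphere. So both properties fail by Theorem
\ref{obstruction}. They also fail if $n=d=1$, when $L$ is a circle. If $n>d$, then $L$ and all its links have no homology in
degree $n$, and both properties hold by Lemmas \ref{elimination} and \ref{brown}(i). If $n=d\geq2$, we apply Theorem
\ref{main}, together with the fact that a closed manifold homotopy equivalent to $S^d$ is homeomorphic to $S^d$ (the Poincar\'e
conjecture, proved by Smale, Newman, Freedman and Perelman). The last statement follows from (i) by induction.
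\end{proof}

\begin{ex}
Let $L$ be a flag triangulation of the torus $(S^1)^n$ with $n\geq2$. Then $A_L$ has cohomological dimension $n+1$, and
$b^{(2)}_{n+1}(A_L)=1$ by \cite{DL}. Nevertheless $A_L$ is $n$-coherent by Theorem \ref{main}, and its subgroups of type
$\FP_n(\Q)$ are of type $\FP_{n+1}(\Q)$ by Proposition \ref{transfer}. For $n=1$ such behaviour is impossible among virtually
RFRS groups \cite[Theorem A]{FLS}. Thus that criterion has no direct analogue in any higher dimension.
\end{ex}

\begin{ex}
For every $n\geq3$ there is a smooth homology $n$-sphere which is not simply connected: the Poincar\'e sphere for $n=3$, and the
examples in \cite{Ke} in general. Let $L$ be a flag triangulation of it. By Theorem \ref{main}, every subgroup of $A_L$ of type
$\F_n$ is of type $\F_{n+1}$, although $A_L$ has a subgroup of type $\FP_n(\Z)$ which is not of type $\FP_{n+1}(\Z)$. So the two
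notions of $n$-coherence differ for each $n\geq3$. For $n=1$ they agree on all subgroups of right-angled Artin groups
\cite[Proposition 6.2]{JL}.
\end{ex}

By a theorem of S.~P.~Novikov (see \cite{VKF}), for $n\geq5$ no algorithm decides whether a closed combinatorial $n$-manifold is
homeomorphic to $S^n$. Barycentric subdivisions are flag. Hence Corollary \ref{manifold} also shows that for these $n$ the
$n$-coherence of $A_L$ is undecidable even when $L$ is a manifold. In contrast, homological $n$-coherence is decidable for
manifolds.

We close with the first case that our arguments do not cover. The proof of Theorem \ref{main}(i) does not use normality, but the
proof of (ii) needs it to control the cycles of the universal cover.

\begin{ques}
Let $L$ be a flag pseudomanifold of dimension $n\geq2$, not necessarily normal, which has the integral homology of $S^n$ and is
not simply connected. Is $A_L$ always $n$-coherent?
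\end{ques}

\begin{thebibliography}{99}

\bibitem{BB} M. Bestvina and N. Brady, Morse theory and finiteness properties of groups, \emph{Invent. Math.} 129 (1997),
445--470.

\bibitem{Bj} A. Bj\"orner, Topological methods, in \emph{Handbook of Combinatorics}, Elsevier, 1995, 1819--1872.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{Br1} K. S. Brown, \emph{Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{Br2} K. S. Brown, Finiteness properties of groups, \emph{J. Pure Appl. Algebra} 44 (1987), 45--75.

\bibitem{CD} R. Charney and M. W. Davis, The $K(\pi,1)$-problem for hyperplane complements associated to infinite reflection
groups, \emph{J. Amer. Math. Soc.} 8 (1995), 597--627.

\bibitem{DL} M. W. Davis and I. J. Leary, The $\ell^2$-cohomology of Artin groups, \emph{J. London Math. Soc.} 68 (2003),
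493--510.

\bibitem{Dr} C. Droms, Graph groups, coherence, and three-manifolds, \emph{J. Algebra} 106 (1987), 484--489.

\bibitem{FLS} S. P. Fisher, M. Linton and P. S\'anchez-Peralta, Coherent RFRS groups, arXiv:2603.16763.

\bibitem{JL} A. Jaikin-Zapirain and M. Linton, On the coherence of one-relator groups and their group algebras,
arXiv:2303.05976.

\bibitem{JS} T. Januszkiewicz and J. \'Swi\k{a}tkowski, Simplicial nonpositive curvature, \emph{Publ. Math. Inst. Hautes
\'Etudes Sci.} 104 (2006), 1--85.

\bibitem{Ke} M. A. Kervaire, Smooth homology spheres and their fundamental groups, \emph{Trans. Amer. Math. Soc.} 144 (1969),
67--72.

\bibitem{LS} K. Li and L. J. S\'anchez Salda\~na, A note on higher coherence of graphs of groups, arXiv:2511.16409.

\bibitem{Os} D. Osajda, A construction of hyperbolic Coxeter groups, \emph{Comment. Math. Helv.} 88 (2013), 353--367.

\bibitem{VKF} I. A. Volodin, V. E. Kuznetsov and A. T. Fomenko, The problem of discriminating algorithmically the standard
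three-dimensional sphere, \emph{Russian Math. Surveys} 29 (1974), no.~5, 71--172.

\bibitem{Za} G. Zadnik, Finitely presented subgroups of systolic groups are systolic, \emph{Fund. Math.} 227 (2014), 187--196.

\end{thebibliography}

\end{document}
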